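# Stinespring dilation for semigroup actions without the LCM condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laca and Li proved an equivariant Stinespring theorem for actions of right LCM monoids whose ranges are ideals and whose range projections satisfy Nica's relation. For an action with ideal ranges of any cancellative monoid, we show that minimal dilations always exist and are unique if and only if certain order complexes are connected. If the monoid embeds in an amenable group, dilations always exist if and only if the components of these complexes are simply connected. Among submonoids of amenable groups, we also determine those for which every injective action admits dilations.

## 1. Introduction

Throughout, $P$ is a discrete cancellative monoid with identity $e$, preordered by $p\le q\iff q\in pP$. If $q=ps$, we write $s=p^{-1}q$. An *action* of $P$ on a nonzero unital C\*-algebra $A$ is a family of injective, not necessarily unital, \*-endomorphisms with $\alpha_e=\mathrm{id}$ and $\alpha_p\alpha_q=\alpha_{pq}$. Put $E_p=\alpha_p(1)$, so that $E_q\le E_p$ when $p\le q$. Representations of $A$ are unital.

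A *covariant pair* $(\phi,T)$ on $H$ consists of a unital completely positive map $\phi:A\to B(H)$ and a unital representation $T$ of $P$ by contractions such that
$$T_p\phi(a)T_p^*=\phi(\alpha_p(a)).$$
A *dilation* $(\pi,V,j)$ consists of a representation $\pi$ of $A$ on a Hilbert space $M$, an isometric representation $V$ of $P$ on $M$, and an isometry $j:H\to M$, such that
$$V_p\pi(a)V_p^*=\pi(\alpha_p(a)),\qquad j^*\pi(a)j=\phi(a),\qquad j^*V_pj=T_p.$$
Complete positivity of $\phi$ is necessary for a dilation, so we have built it into the definition. A dilation is *minimal* if no proper subspace reducing $\pi$ and $V$ contains $jH$. Two dilations are *equivalent* if a unitary intertwines the representations and the maps $j$. The action has the *dilation property* if every covariant pair has a dilation.

### Previous results

An action has *ideal ranges* if each $\alpha_p(A)$ is an ideal. The monoid is *right LCM* if each nonempty $pP\cap qP$ is a principal right ideal $(p\vee q)P$. We set $E_{p\vee q}=0$ when $pP\cap qP=\emptyset$, and likewise for more elements.

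**Theorem** (Laca–Li [11, Theorem 5.1]). *Suppose that $P$ is right LCM, that $\alpha$ has ideal ranges, and that*
$$E_pE_q=E_{p\vee q}\qquad(p,q\in P).\tag{LCM}$$
*Then every covariant pair has a minimal dilation, unique up to equivalence.*

To our knowledge this is the best previous result on the problem. It contains Stinespring's theorem and B. Li's dilation theorem [12]. Later work of Li and Suryawanshi [13] and of Chakraborty [4] treats representations of $P$ alone, without a prescribed map $\phi$.

### New results

If $\alpha$ has ideal ranges, the projections $E_p$ are central. Let $X$ be the spectrum of the centre of $A$. For $x\in X$ and a right ideal $J\subseteq P$ (meaning $JP\subseteq J$), put
$$J_x=\{p\in J:E_p(x)=1\}.$$
Topological terms applied to $J_x$ refer to its order complex, whose simplices are the finite sets of pairwise comparable elements.

**Theorem A.** *For an action with ideal ranges of any cancellative monoid, the following are equivalent.*

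1. *Every covariant pair has a minimal dilation, unique up to equivalence.*
2. *Every nonempty $J_x$ is connected.*
3. *For all $p,q\in P$ there is a finite, possibly empty, set $R\subseteq pP\cap qP$ with $E_pE_q=\bigvee_{r\in R}E_r$.*

*In this case the minimal dilation space is the closed span of the vectors $\pi(a)V_pj\xi$.*

For right LCM monoids, condition (3) is exactly (LCM). Theorem A therefore contains the Laca–Li theorem, proves its converse, and extends it to all cancellative monoids.

Our main result shows that existence alone requires much less.

**Theorem B.** *Let $\alpha$ have ideal ranges, and consider the condition*
$$\text{every connected component of every }J_x\text{ is simply connected.}\tag{SC}$$

1. *The dilation property implies* (SC).
2. *If $P$ embeds in an amenable group, the dilation property is equivalent to* (SC).
3. *If $P$ is a submonoid of an arbitrary group with left regular representation $\lambda$, then* (SC) *holds if and only if $(\phi\otimes1,T\otimes\lambda)$ has a dilation for every covariant pair $(\phi,T)$.*

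Part (2) covers all cancellative abelian monoids and all right-angled Artin monoids.

Next we drop the ideal hypothesis. Call $P$ *rigid* if any two principal right ideals are nested or disjoint.

**Theorem C.** *Let $P$ embed in an amenable group. Every action of $P$ has the dilation property if and only if $P$ is rigid.*

*For every cancellative monoid that is not rigid, the dilation property fails for an action whose ranges are hereditary subalgebras. This action satisfies* (LCM) *if $P$ is right LCM.*

Thus complete positivity alone suffices for all actions of $\mathbb N$, of $\mathbb R_+$, of the free monoids $\mathbb F_n^+$, and of positive cones of left-ordered amenable groups. This includes the UHF system underlying the Cuntz algebra, which is singled out in [11] as lying outside the class treated there.

For right LCM monoids, (SC) becomes a set of explicit relations. Recall that the right-angled Artin monoid of a finite graph $\Gamma$ is generated by the vertices, with adjacent vertices commuting.

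**Corollary D.** *Let $\alpha$ have ideal ranges.*

1. *If $P$ is right LCM, then* (SC) *holds if and only if, for all $n\ge3$ and $p_1,\dots,p_n\in P$,*
$$\prod_{i\in\mathbb Z/n}\big(E_{p_i\vee p_{i+1}}-E_{p_{i-1}\vee p_i\vee p_{i+1}}\big)=0.\tag{1.1}$$
2. *If $P$ is the right-angled Artin monoid of $\Gamma$, then $\alpha$ has the dilation property if and only if* (1.1) *holds for each simple cycle $p_1,\dots,p_n$ of $\Gamma$.*

For example, every action of $\mathbb N^2$ with ideal ranges has the dilation property. Such an action of $\mathbb N^3$ has it if and only if
$$E_{(1,1,0)}E_{(0,1,1)}E_{(1,0,1)}=E_{(1,1,1)}.$$

We do not know whether amenability can be omitted from Theorem B(2) or from the sufficiency in Theorem C.

**Sources of the methods.** Condition (SC) has a combinatorial antecedent in Chen's theorem [5]: diagrams over a finite poset can always be amalgamated exactly when its upward-closed subsets have simply connected components. Solving a non-invariant completion problem and then averaging is the strategy of Bakonyi and Timotin [2]. Our flat diagrams are related to the net bundles of [16]. Absorption by infinite multiples is used similarly in proofs of Andô's theorem [8, 13]. The seminorm in Section 3 is a localized form of the kernel in [11].

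## 2. Preliminaries

In a dilation, $\|V_p^*j\xi\|^2=\langle\phi(E_p)\xi,\xi\rangle=\|T_p^*\xi\|^2$. The condition $j^*V_pj=T_p$ can therefore be replaced by
$$V_p^*j=jT_p^*.\tag{2.1}$$
Since $V_pV_p^*$ is a projection, it follows that
$$\|T_p^*\xi\|=\|\xi\|\quad\Longrightarrow\quad V_pjT_p^*\xi=j\xi.\tag{2.2}$$

Given a covariant pair, let $(\sigma,K)$ be the minimal Stinespring representation of $\phi$, with $H\subseteq K$. Choose an infinite cardinal $\kappa$ at least as large as the dimensions of $K$ and of the universal representation of $A$. Let $(\pi_\Omega,\Omega)$ be the sum of $\kappa$ copies of the universal representation. Call a representation *large* if it is unitarily equivalent to $\pi_\Omega$.

**Lemma 2.1.** *A representation of dimension at most $\kappa$ with a large subrepresentation is large. For each $p$, the representation $\pi_\Omega\circ\alpha_p$ on $\pi_\Omega(E_p)\Omega$ is large.*

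*Proof.* The complement of the large subrepresentation is a sum of at most $\kappa$ cyclic representations. Each of these already occurs $\kappa$ times as a summand of $\Omega$. This proves the first assertion.

By injectivity of $\alpha_p$ and extension of states, every state of $A$ has the form $\omega\circ\alpha_p$ for a state $\omega$ with $\omega(E_p)=1$. Hence $\pi_\Omega\circ\alpha_p$ contains a large subrepresentation, and the first assertion applies. ∎

Suppose now that $\alpha$ has ideal ranges, so that $\alpha_p(A)=E_pA$. As in [11], define $\beta_p(a)=\alpha_p^{-1}(E_pa)$. This is a surjective unital \*-endomorphism, and
$$\beta_p\alpha_p=\mathrm{id},\qquad\alpha_p\beta_p(a)=E_pa,\qquad\beta_{pq}=\beta_q\beta_p.$$
Also, $\alpha_p$ maps the centre of $A$ into itself.

**Lemma 2.2.** *There are operators $S_p\in B(K)$ with $S_p\sigma(a)\xi=\sigma(\beta_p(a))T_p^*\xi$ for $\xi\in H$. They satisfy*
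$$S_e=1,\quad S_{pq}=S_qS_p,\quad S_p^*S_p=\sigma(E_p),\quad S_p\sigma(a)=\sigma(\beta_p(a))S_p.\tag{2.3}$$
*Conversely, if a representation $\sigma$ and operators $S_p$ satisfy* (2.3), *then $(\sigma,S^*)$ is a covariant pair.*

*Proof.* For $\xi,\eta\in H$, covariance gives
$$\langle\sigma(\beta_p(a))T_p^*\xi,\sigma(\beta_p(b))T_p^*\eta\rangle=\langle\phi(E_pb^*a)\xi,\eta\rangle=\langle\sigma(E_p)\sigma(a)\xi,\sigma(b)\eta\rangle.$$
So $S_p$ is well defined and $S_p^*S_p=\sigma(E_p)$. The other identities follow from the defining formula. Conversely, (2.3) gives $S_p^*\sigma(a)S_p=S_p^*S_p\sigma(\alpha_p(a))=\sigma(\alpha_p(a))$. ∎

## 3. Theorem A and the necessity of (SC)

In this section $\alpha$ has ideal ranges.

### Equivalence of (2) and (3) in Theorem A

By compactness of $X$, condition (3) says that any two elements of each $P_x$ have an upper bound in $P_x$. If this holds, every nonempty $J_x$ is directed, hence connected.

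If $p,q\in P_x$ have no such upper bound, put $J=pP\cup qP$. Then $J_x=(pP)_x\sqcup(qP)_x$, and no element of one part is comparable with an element of the other. So $J_x$ is disconnected.

### Condition (3) implies (1)

Let $K^p$ be a copy of $K$, regarded as an $A$-module through $\sigma\circ\beta_p$. Thus $E_p$ acts as the identity on $K^p$. For $p\le r$, the map
$$\iota_{r,p}=S_{p^{-1}r}:K^p\to K^r$$
is an $A$-linear partial isometry with initial space $E_rK^p$. Moreover $\iota_{r',r}\iota_{r,p}=\iota_{r',p}$.

A *frame* for a finite set $F\subseteq P$ is a finite family $(z_i,r_i)$ such that:

- the $z_i$ are central projections with sum $1$, and $z_i\le E_{r_i}$;
- for all $p\in F$ and all $i$, either $p\le r_i$ or $z_iE_p=0$.

Frames exist. For $x\in X$, choose an upper bound $r\in P_x$ of $F\cap P_x$ and take $z=E_r\prod_{p\in F\setminus P_x}(1-E_p)$. Finitely many of these projections cover $X$, and we make them disjoint. The same argument shows that any two frames have a common refinement. Here $(z'_k,r'_k)$ *refines* $(z_i,r_i)$ if for each $k$ there is an $i$ with $z'_k\le z_i$ and $r_i\le r'_k$.

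For $\xi=(\xi_p)$ in the algebraic direct sum of the $K^p$, choose a frame for its support and put
$$\|\xi\|_0^2=\sum_i\Big\|z_i\sum_{p\le r_i}\iota_{r_i,p}\xi_p\Big\|^2.\tag{3.1}$$
If $z'$ is a central projection with $z'\le z_iE_{r'}$, and $r_i\le r'$, then
$$z'\sum_{p\le r'}\iota_{r',p}\xi_p=\iota_{r',r_i}\,z'\sum_{p\le r_i}\iota_{r_i,p}\xi_p,$$
and $\iota_{r',r_i}$ is isometric on $z'K^{r_i}$. Hence (3.1) is unchanged by refinement and does not depend on the frame. Since one frame serves for any finite set of vectors, (3.1) comes from a semi-inner product.

Let $M$ be the Hausdorff completion. Since the $z_i$ are central, the module structure gives a representation $\pi$ of $A$ on $M$. The space $K=K^e$ embeds isometrically. A frame for $\{p,r\}$ shows that
$$E_r\xi=\iota_{r,p}\xi\ \text{ in }M\qquad(p\le r,\ \xi\in K^p).\tag{3.2}$$

Let $V_t$ send each vector of $K^p$ to the same vector of $K^{tp}$. If $(z_i,r_i)$ is a frame for $F$, then the pairs $(\alpha_t(z_i),tr_i)$ together with $(1-E_t,e)$ form a frame for $tF$. The last pair contributes zero to (3.1). Since $\iota_{tr,tp}=\iota_{r,p}$ and $\beta_{tr}\alpha_t=\beta_r$, the map $V_t$ is isometric. Also $V_sV_t=V_{st}$ and $V_t\pi(a)=\pi(\alpha_t(a))V_t$. In particular $V_tM\subseteq\pi(E_t)M$.

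For the reverse inclusion, let $\xi\in K^p$. By (3), $E_tE_p=\sum z_i$ for central projections $z_i\le E_{r_i}$ with $r_i\in tP\cap pP$. By (3.2),
$$E_t\xi=\sum_i\iota_{r_i,p}z_i\xi\in V_tM.$$
Thus $V_tV_t^*=\pi(E_t)$, and $(\pi,V)$ is covariant. For $\xi\in K^e$, (3.2) reads $\pi(E_t)\xi=V_tS_t\xi$, so $V_t^*\xi=S_t\xi$. We have obtained a dilation. It is minimal, because $M$ is spanned by the vectors $V_p\pi(a)\xi=\pi(\alpha_p(a))V_p\xi$ with $\xi\in H$.

For uniqueness, let $(\pi',W,j')$ be another minimal dilation. Identify $K$ with the closed span of $\pi'(A)j'H$. Covariance gives $W_p^*\pi'(a)=\pi'(\beta_p(a))W_p^*$, so $W_p^*|_K=S_p$ by (2.1). Consequently $U\xi=\sum_pW_p\xi_p$ is $A$-linear, and $W_r\iota_{r,p}=\pi'(E_r)W_p$ on $K^p$. For a frame we obtain
$$\pi'(z_i)U\xi=W_{r_i}\Big(z_i\sum_{p\le r_i}\iota_{r_i,p}\xi_p\Big).$$
So $U$ is isometric for (3.1). It intertwines $(\pi,V)$ with $(\pi',W)$, and
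$$W_t^*U=W_t^*\pi'(E_t)U=W_t^*UV_tV_t^*=UV_t^*.$$
Its range is therefore reducing and contains $j'H$. By minimality $U$ is unitary.

### Test pairs

Fix $x\in X$. Extend $x$ to a state of $A$, with GNS triple $(\rho,H_\rho,\eta)$. Then $\rho(z)=z(x)1$ for central $z$.

Let $J$ be a right ideal. Let $u$ be a *unitary cocycle* on $J_x$: a family of unitaries $u_{r',r}$ on a Hilbert space $\mathcal E$, indexed by $r\le r'$ in $J_x$, with $u_{r'',r'}u_{r',r}=u_{r'',r}$. On $\ell^2(J_x)\otimes H_\rho\otimes\mathcal E$ define
$$\sigma(a)(\delta_r\otimes\xi\otimes\zeta)=\delta_r\otimes\rho(\alpha_r(a))\xi\otimes\zeta,$$
$$S_t(\delta_r\otimes\xi\otimes\zeta)=\begin{cases}\delta_{rt}\otimes\xi\otimes u_{rt,r}\zeta,&rt\in P_x,\\0,&\text{otherwise.}\end{cases}$$
The relations (2.3) follow from right cancellation and the identity $\alpha_{rt}\beta_t(a)=E_{rt}\alpha_r(a)$. So $(\sigma,S^*)$ is a covariant pair.

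If it has a dilation, define isometries $\psi_r\zeta=V_rj(\delta_r\otimes\eta\otimes\zeta)$. By (2.2),
$$\psi_{r'}u_{r',r}=\psi_r\qquad(r\le r'\text{ in }J_x).\tag{3.3}$$

### Condition (1) implies (3)

Suppose that (1) holds and that $p,q\in P_x$ have no upper bound in $P_x$. Dilate the test pair for $J=P$ with the trivial cocycle on $\mathbb C$. By (3.3),
$$V_pj(\delta_p\otimes\eta)=j(\delta_e\otimes\eta)=V_qj(\delta_q\otimes\eta).\tag{3.4}$$
The subspace $H_1=\ell^2((pP)_x\sqcup(qP)_x)\otimes H_\rho$ is invariant under $\sigma$ and $S$, and carries the test pair for $pP\cup qP$. Let $w$ be $+1$ on its first summand and $-1$ on its second. Then $w$ commutes with that pair.

Hence $j|_{H_1}$ and $jw$ define two minimal dilations on the reducing subspace generated by $jH_1$. An equivalence between them would both fix and negate the unit vector (3.4). This contradiction completes the proof of Theorem A. ∎

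### Necessity in Theorem B

Suppose that a component of $J_x$ has nontrivial fundamental group. Choose a path from a base point to each of its vertices, so that each edge determines a based loop. The regular representation of the fundamental group then gives a unitary cocycle whose product around some loop is not the identity. Take the cocycle to be trivial on the other components.

If the test pair had a dilation, (3.3) would force the product around every loop to be the identity. This proves B(1).

If the test pair tensored with $\lambda$ had a dilation, (3.3) would hold for $\psi_r\zeta=V_rj(\delta_r\otimes\eta\otimes\zeta\otimes\delta_{r^{-1}})$. This proves the necessity of (SC) in B(3). ∎

## 4. From local dilations to dilations

In this section $\alpha$ is any action and $P$ is a submonoid of a group $G$. Extend the preorder to $G$ by $g\le h\iff g^{-1}h\in P$.

A *local dilation* of $(\phi,T)$ over $F\subseteq G$ consists of representations $(\pi_g,M_g)$, isometries $j_g:H\to M_g$, and isometries $V_{g,h}:M_h\to M_g$ for $g\le h$ in $F$, satisfying
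$$V_{g,g}=1,\qquad V_{g,h}V_{h,k}=V_{g,k},\qquad V_{g,h}\pi_h(a)V_{g,h}^*=\pi_g(\alpha_{g^{-1}h}(a)),$$
$$j_g^*\pi_g(a)j_g=\phi(a),\qquad V_{g,h}^*j_g=j_hT_{g^{-1}h}^*.$$

**Proposition 4.1.** *If local dilations exist over all finite subsets of $G$, then $(\phi\otimes1,T\otimes\lambda)$ has a dilation. If moreover $G$ is amenable, then $(\phi,T)$ has a dilation.*

*Proof.* Choose an ultrafilter on the finite subsets of $G$ that contains $\{F:g\in F\}$ for every $g$. Hilbert space ultraproducts preserve all the displayed identities, so they give a local dilation over $G$.

On $M=\bigoplus_gM_g$, put $\pi=\bigoplus_g\pi_g$, and let $V_p$ map $M_{gp}$ into $M_g$ by $V_{g,gp}$. This is an isometric covariant representation. Define $j(\xi\otimes\delta_{g^{-1}})=j_g\xi$. Then $j^*\pi(a)j=\phi(a)\otimes1$ and $V_p^*j=j(T_p\otimes\lambda_p)^*$, which proves the first assertion.

If $G$ is amenable, there is a net of unit vectors $\omega_i\in\ell^2(G)$ with $\|\lambda_g\omega_i-\omega_i\|\to0$ for all $g$. Take the ultrapower of $(\pi,V)$ along an ultrafilter containing the tails of this net. The isometry $\xi\mapsto(j(\xi\otimes\omega_i))_i$ compresses $\pi$ to $\phi$ and satisfies (2.1). ∎

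## 5. Sufficiency in Theorem B

Assume that $\alpha$ has ideal ranges, that (SC) holds, and that $P\subseteq G$. A set $Y\subseteq G$ is an *upper set* if $YP\subseteq Y$.

A *diagram* over $Y$ consists of representations $(\pi_g,M_g)_{g\in Y}$ and operators $S_{h,g}:M_g\to M_h$ for $g\le h$, such that
$$S_{g,g}=1,\qquad S_{k,h}S_{h,g}=S_{k,g},$$
$$S_{h,g}^*S_{h,g}=\pi_g(E_{g^{-1}h}),\qquad S_{h,g}\pi_g(a)=\pi_h(\beta_{g^{-1}h}(a))S_{h,g}.$$
It is *flat* if every $S_{h,g}$ is onto, and *large* if every $\pi_g$ is large. A *subdiagram* is a family of closed $A$-invariant subspaces preserved by the maps $S_{h,g}$.

If $M'$ is a flat subdiagram of a flat diagram $M$, then $M\ominus M'$ is also a flat subdiagram. Indeed, writing $E=\pi_g(E_{g^{-1}h})$, the map $S_{h,g}$ carries $EM_g$ unitarily onto $M_h$ and carries $EM'_g$ onto $M'_h$.

The next lemma is the only place where (SC) is used.

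**Lemma 5.1.** *Let $f\in G$ and let $J\subseteq fP$ be an upper set, possibly empty. Every large flat diagram over $J$ extends to a large flat diagram over $fP$.*

*Proof.* By translation assume $f=e$, so that $J$ is a right ideal. There is a standard flat diagram over $P$: take $\Omega_p=\pi_\Omega(E_p)\Omega$ with the representation $\pi_\Omega\circ\alpha_p$, and let $S_{q,p}$ be multiplication by $E_q$. It is large by Lemma 2.1. It suffices to show that any large flat diagram $M$ over $J$ is isomorphic to the restriction of the standard one.

Regard $M_p$ as an $A$-module through $\pi_p\circ\beta_p$, and extend this structure normally to $A^{**}$. Then $E_p$ acts as the identity on $M_p$, and $S_{q,p}$ is a module map that is unitary from $E_qM_p$ onto $M_q$. For the standard diagram, this module structure is the one inherited from $\Omega$. By largeness there are unitary module maps $v_p:M_p\to\Omega_p$. We must replace them by unitary module maps $w_p$ satisfying
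$$w_{p'}S_{p',p}=E_{p'}w_p\qquad(p\le p').\tag{5.1}$$

*Step 1: transport around a loop is trivial.* Let $\gamma=(p_0,\dots,p_n)$ be a path in $J$, that is, a sequence whose consecutive terms are comparable. Put $E_\gamma=\prod_iE_{p_i}$. Define $u_\gamma:M_{p_0}\to M_{p_n}$ by composing the maps $S$ along upward steps and their adjoints along downward steps. The two rules agree when $p\le q\le p$, since $S_{q,p}$ and $S_{p,q}$ are then inverse unitaries. The module map $u_\gamma$ is a partial isometry whose initial and final projections are both given by $E_\gamma$.

Suppose that $\gamma$ is closed and that $E_\gamma(x)=1$. Then $\gamma$ is a loop in $J_x$. By (SC), it contracts through finitely many elementary moves across simplices of $J_x$. Let $z$ be the product of the $E_r$ over all vertices $r$ that occur in this contraction. Then $z(x)=1$ and $z\le E_\gamma$. On the corresponding spaces $zM_r$, the connecting maps are unitaries and all triangles commute. No move changes $zu_\gamma$, so $zu_\gamma=z$.

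By compactness, $E_\gamma$ is the supremum of finitely many such $z$. Hence $u_\gamma=E_\gamma$.

*Step 2: patching.* By Step 1, any two paths $\gamma,\gamma'$ from $p$ to $q$ satisfy $E_{\gamma'}u_\gamma=E_\gamma u_{\gamma'}$. In the centre of $A^{**}$, put
$$z_{q,p}=\bigvee\{E_\gamma:\gamma\text{ is a path in }J\text{ from }p\text{ to }q\}.$$
Write $z_{q,p}$ as an orthogonal sum of central projections $E'_\gamma\le E_\gamma$, and put $u_{q,p}=\sum_\gamma E'_\gamma u_\gamma$. This module map has initial and final projection $z_{q,p}$, and it satisfies $E_\gamma u_{q,p}=u_\gamma$ for every $\gamma$.

Reversing and concatenating paths gives
$$z_{q,p}=z_{p,q}\le E_p=z_{p,p},\qquad z_{q,p}z_{r,q}=z_{q,p}z_{r,p}.\tag{5.2}$$
For $p\le p'$, prefixing paths by the edge between $p$ and $p'$ gives
$$z_{q,p'}=E_{p'}z_{q,p},\qquad u_{q,p'}S_{p',p}=E_{p'}u_{q,p}.\tag{5.3}$$

*Step 3: choosing base points.* Fix any well-ordering $\prec$ of $J$, and put $c_q=E_q-\bigvee_{r\prec q}z_{r,q}$. By (5.2),
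$$c_qz_{q,p}=z_{q,p}\Big(1-\bigvee_{r\prec q}z_{r,p}\Big).$$
For fixed $p$, these projections are pairwise orthogonal with sum $E_p$. Now define
$$w_p=\sum_{q\in J}c_qv_qu_{q,p}.$$
The $q$-th term maps $c_qz_{q,p}M_p$ unitarily onto $c_qz_{q,p}\Omega$ and vanishes on the complement. So the sum converges strongly to a unitary module map $M_p\to\Omega_p$. Equation (5.3) gives (5.1). ∎

**Proposition 5.2.** *Every covariant pair has a local dilation over every finite set $F\subseteq G$.*

*Proof.* Let $(\sigma,S)$ on $K$ be as in Lemma 2.2. For nonempty $D\subseteq F$, put
$$I_D=\bigcap_{f\in D}fP,\qquad K_h^D=\overline{\sum_{f\in D}S_{f^{-1}h}K}\quad(h\in I_D).$$
The subspace $K^D_h$ is $\sigma(A)$-invariant because the maps $\beta_p$ are onto. For $g\le h$ in $I_D$, the operator $S_{g^{-1}h}$ maps $K_g^D$ onto a dense subspace of $K_h^D$. This image is closed, since $S_{g^{-1}h}$ is a partial isometry whose initial projection preserves $K_g^D$. Thus $K^D$ is a flat diagram over $I_D$.

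For $h\in FP$, put $F(h)=\{f\in F:f\le h\}$ and $L_h=K_h^{F(h)}$. With the maps $S_{g^{-1}h}$, these spaces form a diagram $L$ over $FP$. We have $L_f=K$ for $f\in F$, and $K^D\subseteq L$ over $I_D$.

List the nonempty subsets of $F$ as $D_1,\dots,D_m$ in order of nonincreasing size. Put $Y_n=I_{D_1}\cup\dots\cup I_{D_n}$. We prove the following by induction on $n$:

> There is a flat diagram $M$ over $Y_n$ that contains $L|_{Y_n}$ as a subdiagram, with every $M_h\ominus L_h$ large.

This is vacuous for $Y_0=\emptyset$. Assume it for $n$, and put $D=D_{n+1}$ and $Z=I_D\cap Y_n$. If $h\in I_D\setminus Y_n$, then $F(h)=D$, because every strictly larger subset has already been listed. So $L_h=K_h^D$ for these $h$.

Over $Z$, both $K^D$ and $M$ are flat. Hence $N=M\ominus K^D$ is flat. It is also large, by Lemma 2.1, because
$$N_h=(M_h\ominus L_h)\oplus(L_h\ominus K^D_h).$$
Choose $f\in D$. By Lemma 5.1, $N$ extends to a large flat diagram over $fP$, and in particular over $I_D$.

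The flat diagram $K^D\oplus N$ over $I_D$ agrees with $M$ over $Z$. Since $I_D$ and $Y_n$ are upper sets, every chain $g\le h\le k$ in their union lies in one of them. The two diagrams therefore glue to a flat diagram over $Y_{n+1}$. It contains $L$ as a subdiagram, and at each new point the complement of $L_h$ is the large representation $N_h$. This completes the induction.

Finally $Y_m=FP\supseteq F$. For $g\le h$ in $F$, put $V_{g,h}=S_{h,g}^*$, and let $j_g$ be the inclusion $H\subseteq K=L_g\subseteq M_g$. Flatness makes $V_{g,h}$ an isometry. Covariance follows as in Lemma 2.2. The conditions on $j_g$ hold because $\sigma$ dilates $\phi$ and $S_p|_H=T_p^*$. ∎

Propositions 4.1 and 5.2 complete the proof of Theorem B. ∎

## 6. Proof of Theorem C

### Rigid monoids

Let $\alpha$ be any action and $(\phi,T)$ a covariant pair. Put $M=K\oplus\Omega$ and $\pi=\sigma\oplus\pi_\Omega$. Say that an isometry $V$ on $M$ has *type $p$* if
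$$V\pi(a)V^*=\pi(\alpha_p(a))\quad(a\in A),\qquad V^*|_H=T_p^*.$$
The product of isometries of types $p$ and $q$ has type $pq$. If $p$ is invertible, an isometry of type $p$ is unitary, and its inverse has type $p^{-1}$.

Isometries of every type exist. By covariance, the rule
$$\sigma(a)T_p^*\xi\longmapsto\sigma(\alpha_p(a))\xi\qquad(a\in A,\ \xi\in H)$$
preserves inner products. It gives a unitary from a subspace $K'\subseteq K$ onto a subspace $K''\subseteq\sigma(E_p)K$, intertwining $\pi$ with $\pi\circ\alpha_p$. By Lemma 2.1, both $\pi$ on $M\ominus K'$ and $\pi\circ\alpha_p$ on $\pi(E_p)M\ominus K''$ are large. So this unitary extends to an intertwining unitary $V:M\to\pi(E_p)M$. Since $VT_p^*\xi=\pi(E_p)\xi$, the isometry $V$ has type $p$.

Now let $P\subseteq G$ be rigid and let $F\subseteq G$ be finite. Choose a set $F_0\subseteq F$ of representatives for the equivalence relation $g\le h\le g$. Write $\bar g$ for the representative of $g$. By rigidity, every interval of the poset $F_0$ is a chain.

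For each covering pair $g<h$ in $F_0$, choose an isometry $W_{g,h}$ of type $g^{-1}h$. For arbitrary $g\le h$ in $F_0$, let $W_{g,h}$ be the product along the unique maximal chain from $g$ to $h$. Then $W_{g,h}W_{h,k}=W_{g,k}$. For each $g\in F$, choose a unitary $U_g$ of type $\bar g^{-1}g$. The operators
$$V_{g,h}=U_g^*W_{\bar g,\bar h}U_h$$
have type $g^{-1}h$. With $M_g=M$ and $j_g$ the inclusion, they form a local dilation over $F$. If $G$ is amenable, Proposition 4.1 gives a dilation.

### Monoids that are not rigid

The following example is modelled on non-extendable positive definite functions on $\mathbb Z^2$; compare [2]. Let $P$ be cancellative, let $p,q$ be incomparable, and let $r\in pP\cap qP$.

Take $A=B(\ell^2(P))$ and $\alpha_t(a)=v_tav_t^*$, where $v_t\delta_s=\delta_{ts}$. The range $E_tAE_t$ is hereditary. Since $E_t$ is the projection onto $\ell^2(tP)$, (LCM) holds if $P$ is right LCM.

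Put $h_1=p$, $h_2=q$ and $h_3=r$. These elements are distinct. Using order intervals, put
$$\Lambda_1=[e,p],\qquad\Lambda_2=[e,q],\qquad\Lambda_3=[p,r]\cup[q,r].$$
No element lies in all three sets, because $p$ and $q$ are incomparable. Let $H$ have orthonormal basis $\{\epsilon_{i,g}:1\le i\le3,\ g\in\Lambda_i\}$. Define
$$T_t^*\epsilon_{i,g}=\begin{cases}\epsilon_{i,gt},&gt\le h_i,\\0,&\text{otherwise.}\end{cases}$$
This gives a contractive representation $T$. Put $c_{12}=c_{21}=0$, and $c_{ik}=1$ in all other cases. Define $\phi$ by
$$\langle\phi(a)\epsilon_{i,g},\epsilon_{k,g'}\rangle=\delta_{g,g'}\,c_{ik}\,\langle a\delta_{g^{-1}h_i},\delta_{g'^{-1}h_k}\rangle.$$
This map is a direct sum over $g$ of blocks of size at most two. Each block is either a compression of $a$ or the diagonal of a compression. Hence $\phi$ is unital and completely positive.

The vector $v_t^*\delta_{g^{-1}h_i}$ equals $\delta_{(gt)^{-1}h_i}$ if $gt\le h_i$, and is zero otherwise. Together with right cancellation, this gives $T_t\phi(a)T_t^*=\phi(\alpha_t(a))$.

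Suppose that $(\pi,V,j)$ is a dilation. By (2.2), the vector $y_i=V_gj\epsilon_{i,g}$ equals $V_{h_i}j\epsilon_{i,h_i}$, so it does not depend on $g\in\Lambda_i$. Let $m_{s,t}$ be the matrix unit sending $\delta_t$ to $\delta_s$, and put $\zeta_i=\pi(m_{e,h_i})y_i$.

For $g\in\Lambda_i\cap\Lambda_k$ we have $m_{h_k,h_i}=\alpha_g(m_{g^{-1}h_k,\,g^{-1}h_i})$. Therefore
$$\langle\zeta_i,\zeta_k\rangle=\langle\phi(m_{g^{-1}h_k,\,g^{-1}h_i})\epsilon_{i,g},\epsilon_{k,g}\rangle=c_{ik}.$$
The three pairwise intersections are nonempty, since they contain $e$, $p$ and $q$. So the $\zeta_i$ are unit vectors with $\zeta_1=\zeta_3=\zeta_2$ and $\zeta_1\perp\zeta_2$. This is impossible. ∎

For $P=\mathbb N^2$, with $p,q$ the generators and $r=p+q$, the space $H$ has dimension seven.

## 7. Proof of Corollary D, and examples

We use the nerve theorem [3, Theorem 10.6]: a simplicial complex covered by finitely many subcomplexes, all of whose nonempty intersections are contractible, is homotopy equivalent to the nerve of the cover.

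**Proof of (1).** Let $\Delta_x$ be the simplicial complex whose simplices are the nonempty finite subsets of $P$ with an upper bound in $P_x$. Write $\Delta_x[D]$ for the subcomplex induced on a finite set $D$.

The complex $(DP)_x$ is covered by the subcomplexes $(pP)_x$ with $p\in D$. Each nonempty intersection has a least element, namely a least common multiple, and so is a cone. Hence $(DP)_x\simeq\Delta_x[D]$. Every loop in any $J_x$ lies in $(DP)_x\subseteq J_x$, where $D$ is its vertex set. So (SC) says that every $\Delta_x[D]$ has simply connected components.

Evaluated at $x$, the relations (1.1) say:

> (★) Every closed edge path $p_1,\dots,p_n$ in $\Delta_x$, with $n\ge3$ and repetitions allowed, has three cyclically consecutive terms that span a simplex.

If (★) holds, we can repeatedly delete the middle one of these three terms. Every loop then contracts within the subcomplex induced on its own vertices.

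Conversely, suppose that every $\Delta_x[D]$ has simply connected components. Given a closed edge path, choose $1\le i<k\le n$ such that $\{p_i,p_k\}$ is a simplex and $k-i\ge2$ is minimal. The pair $(1,n)$ shows that such a choice exists.

If $k-i\ge3$, minimality implies that $p_i,\dots,p_k$ are distinct and induce a cycle graph, which is impossible. So $k=i+2$, and any two of $p_i,p_{i+1},p_{i+2}$ span a simplex. An induced hollow triangle is also impossible, so all three span a simplex. This proves (★).

**Proof of (2).** The monoid $P$ is right LCM, and its abelianization map to $\mathbb N^\Sigma$, where $\Sigma$ is the vertex set, preserves existing least common multiples [7].

By the projection lemma [6], an element of $P$ is determined by its subwords on single generators and on pairs of nonadjacent generators. Hence $P$ embeds in a finite product of copies of $\mathbb F_2^+$. The affine maps $t\mapsto2t$ and $t\mapsto2t+1$ generate a copy of $\mathbb F_2^+$, so $P$ embeds in a solvable group. By Theorem B and part (1), it remains to show that the relations for simple cycles of $\Gamma$ imply (SC).

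For $y\in X$ and $D\subseteq\Sigma$, the 1-skeleton of $\Delta_y[D]$ is a subgraph of $\Gamma$. The assumed relations shorten each simple cycle of $\Delta_y[D]$ until it is a filled triangle. So every such $\Delta_y[D]$ has simply connected components.

Take a loop in some $J_x$. Let $B$ be the set of elements in which each generator occurs at most $m$ times, with $m$ large enough that $B$ contains the loop. The set $B$ is finite, and it is closed under left divisors and under existing least common multiples. The complex $Q=P_x\cap B$ is a cone with apex $e$.

Delete the elements of $Q\setminus J$ one at a time, in order of increasing length. When $p$ is deleted, its proper left divisors are already gone and its proper right multiples in $Q$ remain. Its link is therefore $\{q\in Q:q>p\}$. This link is covered by the sets $Q\cap psP$ for $s\in D=\{s\in\Sigma:ps\in B\}$.

For nonempty $C\subseteq D$, the corresponding intersection is nonempty exactly when $\bigvee C$ exists and $p\bigvee C\in P_x$. In that case it is a cone. Thus the link is homotopy equivalent to $\Delta_y[D]$, where $y=x\circ\alpha_p\in X$.

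By van Kampen's theorem, coning off a subcomplex with simply connected components is injective on fundamental groups. Reversing the deletions shows that $Q\cap J\to Q$ is injective on fundamental groups. Since $Q$ is a cone, the loop contracts in $Q\cap J\subseteq J_x$. ∎

**Example 7.1.** *Every action with ideal ranges of the right-angled Artin monoid of $\Gamma$ has the dilation property if and only if $\Gamma$ is a forest.*

For a forest there are no relations to check. Otherwise, let every generator act on $\ell^\infty(\mathbb N)$ by $(a_0,a_1,\dots)\mapsto(0,a_0,a_1,\dots)$. For a simple cycle, every factor of (1.1) equals $1$ at the coordinate $2$. This is an equivariant counterpart of the theorems of Andô [1], Parrott [15] and Opěla [14].

The same shift action of $\mathbb N^2$ has the dilation property but violates (LCM). So (SC) is strictly weaker than (LCM).

**Example 7.2.** *Every family of isometries commuting along the edges of $\Gamma$ extends to such a family of unitaries if and only if $\Gamma$ is chordal.*

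Take $A=\mathbb C$. The operators $T_p^*$ are then isometries, and by (2.1) a dilation is a unitary extension of them. Relation (1.1) says that each simple cycle has three consecutive vertices forming a triangle, which is chordality.

**Example 7.3.** *Every action of $\mathbb R_+^2$ with ideal ranges has the dilation property.*

In a closed edge path of $\Delta_x$, choose $p_i$ with maximal first coordinate. Then $p_{i-1}\vee p_i\vee p_{i+1}$ equals $p_{i-1}\vee p_i$ or $p_i\vee p_{i+1}$. So (★) holds.

## References

1. T. Andô, *On a pair of commutative contractions*, Acta Sci. Math. (Szeged) 24 (1963), 88–90.
2. M. Bakonyi and D. Timotin, *Extensions of positive definite functions on amenable groups*, arXiv:0808.1273.
3. A. Björner, *Topological methods*, in Handbook of Combinatorics, Elsevier, 1995, 1819–1872.
4. U. Chakraborty, *Dilating semigroup representations to the boundary quotient*, arXiv:2606.16664.
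5. R. Chen, *Amalgamable diagram shapes*, arXiv:1606.06777.
6. R. Cori and D. Perrin, *Automates et commutations partielles*, RAIRO Inform. Théor. 19 (1985), 21–32.
7. J. Crisp and M. Laca, *On the Toeplitz algebras of right-angled and finite-type Artin groups*, J. Aust. Math. Soc. 72 (2002), 223–245.
8. K. R. Davidson and E. G. Katsoulis, *Dilation theory, commutant lifting and semicrossed products*, Doc. Math. 16 (2011), 781–868.
9. W. F. Stinespring, *Positive functions on C\*-algebras*, Proc. Amer. Math. Soc. 6 (1955), 211–216.
10. A. Nica, *C\*-algebras generated by isometries and Wiener–Hopf operators*, J. Operator Theory 27 (1992), 17–52.
11. M. Laca and B. Li, *Dilation theory for right LCM semigroup dynamical systems*, J. Math. Anal. Appl. 505 (2022), 125586; arXiv:2102.08439.
12. B. Li, *Regular dilation and Nica-covariant representation on right LCM semigroups*, Integral Equations Operator Theory 91 (2019), Paper 36.
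13. B. Li and M. Suryawanshi, *An Ando-type dilation on right LCM monoids*, arXiv:2512.20930.
14. D. Opěla, *A generalization of Andô's theorem and Parrott's example*, Proc. Amer. Math. Soc. 134 (2006), 2703–2710.
15. S. Parrott, *Unitary dilations for commuting contractions*, Pacific J. Math. 34 (1970), 481–490.
16. G. Ruzzi and E. Vasselli, *A new light on nets of C\*-algebras and their representations*, arXiv:1005.3178.
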